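\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{theorema}{THEOREM}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CB}{\mathbf{C}}
\newcommand{\ZB}{\mathbf{Z}}

\begin{document}

\title[Zeros and roots of unity in rows and columns]{Zeros and Roots of Unity in Rows and Columns of Character Tables}
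\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Thompson and Gallagher say that zeros and roots of unity
make up more than a third of the values of an irreducible character,
and more than a third of the column of a larger than average class.
Miller conjectured that one half is correct in both statements. We
disprove the conjecture for columns, using solvable groups in which the
proportion tends to $2/5$. We show that $2/5$ is the exact constant when
the field of values has no root of unity of prime order at least $5$.
The conjecture for rows, which is known to fail in general, is proved
for all solvable groups.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Miller}, A.\,R. Miller asked for the best constants in two
theorems about the entries of the character table of a finite group $G$.
Call a cyclotomic integer \emph{large} if it is neither zero nor a root
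of unity. For $\chi\in\Irr(G)$ and $g\in G$, put
\begin{align*}
\theta(\chi)&:=\frac{|\{x\in G : \chi(x)\text{ is not large}\}|}{|G|},\\
\theta'(g)&:=\frac{|\{\psi\in\Irr(G) : \psi(g)\text{ is not large}\}|}{k(G)},
\end{align*}
where $k(G)=|\Irr(G)|$. J.\,G. Thompson proved that $\theta(\chi)>1/3$
(see \cite[Problem~3.15]{Isaacs}). P.\,X. Gallagher \cite{Gallagher}
proved that $\theta'(g)>1/3$ whenever the class of $g$ is \emph{larger
than average}, which means that $|\CB_G(g)|\le k(G)$. Both proofs rest on
Siegel's theorem on traces \cite{Siegel}; see also \cite{SZ}.

Miller conjectured that $\theta(\chi)\ge 1/2$ for every $\chi$, and that
$\theta'(g)\ge 1/2$ for every larger than average class. He confirmed
this for nilpotent groups and for several families of simple groups.
Navarro and Sambale \cite{NS} refuted the statement on rows: a perfect
group of order $69120$ has a character with $\theta(\chi)=511/1152$. As
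far as we know, the statement on columns has remained open. So has the
statement on rows for solvable groups, on which there are partial results
of Moret\'o and Navarro \cite{MN}.

We answer both questions, and the answers are opposite. We begin with
columns. Write $\QQ_m$ for the $m$-th cyclotomic field, and $\QQ(\chi)$
and $\QQ(g)$ for the fields generated by the row of $\chi$ and by the
column of $g$.

\begin{theorema}\label{thmA}
Miller's conjecture for columns is false.
\begin{enumerate}[\rm(a)]
\item A solvable group of order $11200$ has an element $g$, in a larger
than average class, with $\theta'(g)=15/31$.
\item Let $m\ge 4$ be a power of $2$. A solvable group of order $1600m$
has an element $g$, in a larger than average class, such that
$\QQ(g)\subseteq\QQ_m(\sqrt5)$ and
\[
\theta'(g)=\frac{4m+21}{10m+15}.
\]
\end{enumerate}
\end{theorema}

The construction resembles one of Hung, Navarro and Tiep
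\cite[Theorem~2.6]{HNT}, which extends \cite[Theorem~3.3]{NT}. They take
a direct product, tie a permutation of its factors to a Galois
automorphism, and induce. Their aim is to prescribe a field of values. We
use a similar device to prescribe which character values are added
together under induction.

The limit $2/5$ in Theorem~\ref{thmA} is not an accident. The arguments
of Thompson and Gallagher use only the length of a row or a column. By
also using its orthogonality to its Galois conjugates, we improve both of
their bounds for a wide class of fields.

\begin{theorema}\label{thmB}
Let $G$ be a finite group. Let $(\FF,\vartheta)$ be either
$(\QQ(\chi),\theta(\chi))$ with $\chi\in\Irr(G)$, or
$(\QQ(g),\theta'(g))$ with $g$ in a larger than average class.
\begin{enumerate}[\rm(a)]
\item If $\sqrt5\notin\FF$, or if $\FF$ contains no root of unity of
prime order $p\ge5$, then $\vartheta\ge 2/5$.
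\item If $\FF$ contains no root of unity of order $5$, then
$\vartheta\ge 9/25$.
\end{enumerate}
\end{theorema}

Part (a) applies, for example, to all real characters and real classes.
It also applies to the elements of Theorem~\ref{thmA}(b), since the
Galois automorphism that fixes the roots of unity of $2$-power order and
inverts those of odd order is trivial on $\QQ_m(\sqrt5)$. Letting $m$
tend to infinity, we obtain an exact constant.

\begin{theorema}\label{thmC}
Let $g$ run over the elements of finite groups such that the class of $g$
is larger than average and $\QQ(g)$ contains no root of unity of prime
order $p\ge5$. Then the infimum of $\theta'(g)$ is $2/5$. It is unchanged
if only solvable groups are allowed.
\end{theorema}

We do not know whether the hypothesis on $\QQ(g)$ can be removed. Without
it, we can only say that the infimum lies between $1/3$ and $2/5$.

For rows of solvable groups, more is true than was conjectured.

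\begin{theorema}\label{thmD}
Let $G$ be a finite solvable group and $\chi\in\Irr(G)$. Then $\chi$ has
at least as many zeros on $G$ as it has large values. In particular,
$\theta(\chi)\ge1/2$.
\end{theorema}

Equality holds for the nonlinear characters of the dihedral group of
order $10$. Outside solvable groups, a wreath product gives a proportion
smaller than the $511/1152=0.4435\ldots$ of \cite{NS}.

\begin{theorema}\label{thmE}
Some finite group has an irreducible character $\chi$ of degree $22$ with
$\theta(\chi)=19/44=0.4318\ldots$.
\end{theorema}

Section~\ref{sec:A} contains the proof of Theorem~\ref{thmA} and
Section~\ref{sec:B} that of Theorem~\ref{thmB}. Theorems~\ref{thmD} and
\ref{thmE} are the subject of Section~\ref{sec:D}. No proof uses a
computer or the classification of finite simple groups.

\section{Theorem \ref{thmA}}\label{sec:A}

We refer to \cite{Isaacs} for basic character theory. By Kronecker's
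theorem, a cyclotomic integer of absolute value $1$ is a root of unity.
This gives the following test.

\begin{lem}\label{lem:two}
Let $\xi,\xi'$ be roots of unity. Then $\xi+\xi'$ is zero if $\xi'/\xi$
has order $2$, is a root of unity if $\xi'/\xi$ has order $3$, and is
large otherwise.
\end{lem}

\begin{proof}
We have $|\xi+\xi'|^2=2+2\operatorname{Re}(\xi'/\xi)$. This is $0$
exactly in the first case and $1$ exactly in the second.
\end{proof}

Let $D=\langle u,s\rangle$ be dihedral of order $10$, with $u$ of order
$5$ and $s$ of order $2$. Its irreducible characters take the following
values.
\[
\begin{array}{c|cccc}
\text{degree} & 1&1&2&2\\ \hline
u & 1&1&(-1+\sqrt5)/2&(-1-\sqrt5)/2\\
s & 1&-1&0&0
\end{array}
\]
The character values at $s$ vanish exactly where those at $u$ are large.
So if an automorphism interchanges $u$ and $s$ in two copies of $D$, then
induction adds roots of unity to roots of unity, and adds only zeros to
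the large values. We let this automorphism act as complex conjugation on
the characters of a further cyclic factor. Then few of the sums cancel.

Let $m\ge1$ be an integer not divisible by $3$, let $C=\langle c\rangle$
be cyclic of order $m$, and set
\[
N:=D\times D\times C,\qquad H:=N\rtimes\langle t\rangle,
\]
where $t$ has order $2$ and $(x,y,z)^t=(y,x,z^{-1})$. Put
\[
h:=(u,s,c),\qquad e:=\gcd(m,2),\qquad f:=\gcd(m,4).
\]

\begin{pro}\label{pro:H}
We have $|\CB_H(h)|=10m$, $k(H)=8m+6e$ and
$\QQ(h)\subseteq\QQ_m(\sqrt5)$. Exactly $6m-e-f$ irreducible characters
of $H$ take a large value at $h$.
\end{pro}

\begin{proof}
The element $h^t=(s,u,c^{-1})$ is not $N$-conjugate to $h$. Hence
$\CB_H(h)=\CB_N(h)$, which has order $5\cdot2\cdot m$.

The $16m$ irreducible characters of $N$ are the products
$\psi=\alpha\otimes\beta\otimes\lambda$ with $\alpha,\beta\in\Irr(D)$ and
$\lambda\in\Irr(C)$, and
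\[
\psi^t=\beta\otimes\alpha\otimes\overline\lambda .
\]
Thus $\psi$ is $t$-invariant if and only if $\alpha=\beta$ and
$\lambda^2=1$. There are $4e$ such characters, and each has two
extensions to $H$. The remaining irreducible characters of $H$ are the
$\psi^H$, one for each orbit $\{\psi,\psi^t\}$ of length $2$. Therefore
\[
k(H)=8e+(16m-4e)/2=8m+6e.
\]
An extension of an invariant $\psi$ takes at $h$ the value
$\alpha(u)\alpha(s)\lambda(c)$. By the table, this is $0$ or $\pm1$. For
the other characters we have
\begin{equation}\label{eq:value}
\psi^H(h)=\alpha(u)\beta(s)\lambda(c)+\beta(u)\alpha(s)\overline{\lambda(c)}.
\end{equation}
All these values lie in $\QQ_m(\sqrt5)$. To count the large ones, we
distinguish three cases.

\smallskip
(i) If $\alpha(1)=\beta(1)=2$, then both terms of \eqref{eq:value}
vanish.

\smallskip
(ii) Suppose that exactly one of $\alpha,\beta$ is linear. These $8m$
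characters form $4m$ orbits, and each orbit has a member with
$\alpha(1)=2$. For that member, \eqref{eq:value} equals
$\pm\lambda(c)\alpha(u)$, which is large.

\smallskip
(iii) Suppose that $\alpha$ and $\beta$ are both linear. Of these $4m$
characters, $2e$ are invariant, so there are $2m-e$ orbits of length $2$.
Here \eqref{eq:value} is a sum of two roots of unity with ratio
$\alpha(s)\beta(s)\lambda(c)^2$. The order of this ratio divides $2m$, so
it is not $3$. By Lemma~\ref{lem:two}, the sum is large unless
\[
\lambda(c)^2=-\alpha(s)\beta(s).
\]
This equation forces $\lambda^4=1$, and for each such $\lambda$ and each
$\alpha$ it determines $\beta$. So it has $2f$ solutions. None of them is
$t$-invariant, and they form $f$ orbits. Hence this case contributes
$2m-e-f$ large values.

\smallskip
The total is $4m+(2m-e-f)$.
\end{proof}

The class of $h$ need not be larger than average. One more direct factor
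corrects this, and gives the following precise form of
Theorem~\ref{thmA}.

\begin{thm}
Let $E$ be dihedral of order $8$ and let $y\in E$ be noncentral. Set
$G:=H\times E$ and $g:=(h,y)$. Then $G$ is solvable of order $1600m$, the
class of $g$ is larger than average, $\QQ(g)\subseteq\QQ_m(\sqrt5)$, and
\[
\theta'(g)=1-\frac{4(6m-e-f)}{5(8m+6e)}.
\]
This equals $15/31$ if $m=7$, and $(4m+21)/(10m+15)$ if $4$ divides $m$.
\end{thm}

\begin{proof}
The column of $y$ consists of four entries $\pm1$ and one zero, and
$|\CB_E(y)|=4$. By Proposition~\ref{pro:H},
\[
|\CB_G(g)|=40m<40m+30e=k(G).
\]
Moreover $\QQ(g)=\QQ(h)$, and exactly $4(6m-e-f)$ entries in the column
of $g$ are large. For $m=7$ we have $e=f=1$, so $160$ of the $310$
entries are large. If $4$ divides $m$, then $e=2$ and $f=4$, so $24m-24$
of the $40m+60$ entries are large.
\end{proof}

\section{Theorem \ref{thmB}}\label{sec:B}

For a cyclotomic number $\alpha$, let $\tr(\alpha)\in\QQ$ be the mean of
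its Galois conjugates. The map $\tr$ is $\QQ$-linear. A root of unity
$\zeta$ of order $r$ has $\tr(\zeta)=\mu(r)/\varphi(r)$, where $\mu$ and
$\varphi$ are the functions of M\"obius and Euler. Consequently $\tr$ is
multiplicative on roots of unity of coprime orders. The form
\[
\langle\alpha,\beta\rangle:=\tr(\alpha\overline\beta)
\]
is symmetric, positive definite and Galois invariant. We write
$\cM(\alpha):=\langle\alpha,\alpha\rangle$.

The only result from number theory that we need beyond Kronecker's
theorem is due to Cassels.

\begin{lem}\label{lem:Cassels}
A large cyclotomic integer $\alpha$ with $\cM(\alpha)<2$ is a sum of two
roots of unity.
\end{lem}

\begin{proof}
See \cite[Lemma~3]{Cassels}.
\end{proof}

Let $\alpha$ be as in Lemma~\ref{lem:Cassels}. Write
$\alpha=\xi(1+\zeta)$, where $\xi,\zeta$ are roots of unity and $\zeta$
has order $r$. We say that $\alpha$ has \emph{type} $r$. Since
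$\cM(\alpha)=2+2\mu(r)/\varphi(r)$, we have $\mu(r)=-1$. Also $r\ne2,3$
by Lemma~\ref{lem:two}. So $r$ is square-free, it has a prime divisor
$p\ge5$, and either $r\in\{5,7\}$ or $\varphi(r)\ge8$. It follows that
\begin{equation}\label{eq:types}
\cM(\alpha)=\tfrac32\ \text{ if } r=5,\qquad
\cM(\alpha)=\tfrac53\ \text{ if } r=7,\qquad
\cM(\alpha)\ge\tfrac74\ \text{ otherwise}.
\end{equation}
We also record that
\begin{equation}\label{eq:phase}
\alpha\overline\alpha=2+\zeta+\zeta^{-1},\qquad
\alpha/\overline\alpha=\xi^2\zeta .
\end{equation}
Both numbers lie in every abelian number field that contains $\alpha$.

\begin{thm}\label{thm:frame}
Let $\FF$ be an abelian number field and $n>0$ an integer. Let
$(\alpha_i)_{i\in I}$ be a finite family of algebraic integers of $\FF$
such that, for $\sigma\in\Gal(\FF/\QQ)$,
\begin{equation}\label{eq:orth}
\sum_{i\in I}\alpha_i\,\overline{\sigma(\alpha_i)}=
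\begin{cases} n&\text{if }\sigma=1,\\ 0&\text{if }\sigma\ne1.\end{cases}
\end{equation}
Let $L$ be the number of indices $i$ for which $\alpha_i$ is large.
\begin{enumerate}[\rm(a)]
\item If $\sqrt5\notin\FF$, or if $\FF$ contains no root of unity of
prime order $p\ge5$, then $L\le 3n/5$.
\item If $\FF$ contains no root of unity of order $5$, then $L\le16n/25$.
\end{enumerate}
\end{thm}

\begin{proof}
Applying $\tr$ to \eqref{eq:orth} gives $\sum_i\cM(\alpha_i)=n$. If
$\sqrt5\notin\FF$, then no $\alpha_i$ has type $5$, by \eqref{eq:phase}.
Every large $\alpha_i$ then has $\cM(\alpha_i)\ge5/3$, and so
$L\le3n/5$. From now on we assume that $\sqrt5\in\FF$.

For each large $\alpha_i$ with $\cM(\alpha_i)<2$, fix an expression
$\xi(1+\zeta)$ as above. Choose a multiple $\ell$ of $35$ such that
$\QQ_\ell$ contains $\FF$ and the orders of all these $\xi$ and $\zeta$
divide $\ell$. Let $\Sigma$ be a nonempty subset of $\Gal(\QQ_\ell/\QQ)$
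all of whose members send $\sqrt5$ to $-\sqrt5$, and define
\[
T(\alpha):=\frac1{|\Sigma|}\sum_{\sigma\in\Sigma}\langle\alpha,\sigma(\alpha)\rangle
\qquad(\alpha\in\QQ_\ell).
\]
No member of $\Sigma$ is trivial on $\FF$. By \eqref{eq:orth} and the
Cauchy--Schwarz inequality, we have
\begin{equation}\label{eq:T}
\sum_{i\in I}T(\alpha_i)=0,\qquad T(\alpha)\le\cM(\alpha).
\end{equation}

\smallskip
(a) Write $\ell=\ell_0\ell_1$, where $\ell_0$ is the $\{2,3\}$-part of
$\ell$. Let $\Sigma$ consist of the automorphisms $\sigma_a$ that fix the
$\ell_0$-th roots of unity and raise the $\ell_1$-th roots of unity to
the power $a$, where $a\in(\ZZ/\ell_1\ZZ)^\times$ satisfies
\[
a\equiv\pm2\pmod 5,\qquad a\not\equiv\pm1\pmod 7 .
\]
Each of them sends $\sqrt5$ to $-\sqrt5$. Put $Q:=\cM-T/6$. By
\eqref{eq:T}, we have $\sum_iQ(\alpha_i)=n$ and $Q\ge\frac56\cM\ge0$. So
it suffices to show that $Q(\alpha)\ge5/3$ for every large
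$\alpha=\alpha_i$. This is clear if $\cM(\alpha)\ge2$.

Suppose then that $\alpha=\xi(1+\zeta)$ has type $r$. Write
$\xi=\rho\eta$ and $\zeta=\zeta_0\zeta_1$, where the orders of
$\rho,\zeta_0$ divide $\ell_0$ and the orders of $\eta,\zeta_1$ divide
$\ell_1$. By \eqref{eq:phase}, the root of unity $\xi^2\zeta$ lies in
$\FF$. Our hypothesis on $\FF$ now yields $\eta^2\zeta_1=1$. Therefore
\[
\alpha=\rho(\eta+\zeta_0\eta^{-1}),
\]
and the order $r_1$ of $\eta$ is the product of the primes $p\ge5$ that
divide $r$. We compute
\[
\alpha\,\overline{\sigma_a(\alpha)}
=\eta^{1-a}+\eta^{a-1}+\overline{\zeta_0}\,\eta^{a+1}+\zeta_0\,\eta^{-a-1}.
\]
The set of allowed $a$ is stable under $a\mapsto-a$. Hence
\[
T(\alpha)=2\bigl(1+\tr(\zeta_0)\bigr)\,\tau,
\]
where $\tau$ is the mean of $\tr(\eta^{a-1})$ over these $a$. The
residues of $a$ modulo the different primes dividing $r_1$ are
independent, and each is uniformly distributed on its allowed values. So
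$\tau=\prod_{p\mid r_1}\tau_p$, where $\tau_p$ is the corresponding mean
for a root of unity of order $p$. As $a\not\equiv1$ modulo $5$ and modulo
$7$, we find
\[
\tau_5=-\frac14,\qquad \tau_7=-\frac16,\qquad
\tau_p=\frac1{p-1}\Bigl(1-\frac{p-2}{p-1}\Bigr)=\frac1{(p-1)^2}
\]
for $p\ge11$.

If $r=5$, then $\zeta_0=1$ and $T(\alpha)=-1$, so
$Q(\alpha)=3/2+1/6=5/3$. If $r=7$, then $T(\alpha)<0$ and
$Q(\alpha)>5/3$. In the remaining cases we use that $r_1>1$, which gives
$\tau\le1/24$. Since $0\le2(1+\tr(\zeta_0))\le4$, we get
$T(\alpha)\le1/6$. Then \eqref{eq:types} yields
$Q(\alpha)\ge7/4-1/36>5/3$.

\smallskip
(b) Let $\Sigma$ consist of the single automorphism that squares the
roots of unity of $5$-power order and fixes those of order prime to $5$.
Put $Q:=\cM-T/16$. Again $\sum_iQ(\alpha_i)=n$, and
$Q\ge\frac{15}{16}\cM\ge0$. A large $\alpha=\alpha_i$ that is not of type
$5$ has $\cM(\alpha)\ge5/3$, so $Q(\alpha)\ge25/16$.

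Suppose that $\alpha=\xi(1+\zeta)$ has type $5$. By hypothesis,
$\xi^2\zeta$ has order prime to $5$. As in (a), it follows that
$\alpha=\rho(\eta+\eta^{-1})$, where $\eta$ has order $5$ and $\rho$ has
order prime to $5$. Then
\[
T(\alpha)=(\eta+\eta^{-1})(\eta^2+\eta^{-2})=-1,
\]
and $Q(\alpha)=3/2+1/16=25/16$. Hence $L\le16n/25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\chi\in\Irr(G)$. A nontrivial automorphism of $\QQ(\chi)$ sends
$\chi$ to a different irreducible character. By the first orthogonality
relation, the family $(\chi(x))_{x\in G}$ satisfies \eqref{eq:orth} with
$n=|G|$.

Let $g\in G$. A nontrivial automorphism of $\QQ(g)$ sends the column of
$g$ to the column of a power of $g$ that is not conjugate to $g$. By the
second orthogonality relation, $(\psi(g))_{\psi\in\Irr(G)}$ satisfies
\eqref{eq:orth} with $n=|\CB_G(g)|$. If the class of $g$ is larger than
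average, then $n\le k(G)$.

In both cases $\vartheta\ge1-L/n$, and Theorem~\ref{thm:frame} applies.
\end{proof}

\section{Theorems \ref{thmD} and \ref{thmE}}\label{sec:D}

The number of large values does not behave well under induction, because
two roots of unity may add up to a large number. We therefore count a
root of unity as half of a large value. For a cyclotomic integer
$\alpha$, put
\[
w(\alpha):=\begin{cases}
0&\text{if }\alpha=0,\\
1/2&\text{if $\alpha$ is a root of unity},\\
1&\text{if $\alpha$ is large}.
\end{cases}
\]
For a character $\chi$ of $G$, let $w(\chi)$ be the mean of $w(\chi(x))$
over $x\in G$.

\begin{lem}\label{lem:induce}
If $\psi$ is a character of a subgroup $B$ of $G$, then
$w(\psi^G)\le w(\psi)$.
\end{lem}

\begin{proof}
We have $w(\sum_j\alpha_j)\le\sum_jw(\alpha_j)$ for any cyclotomic
integers $\alpha_j$. Indeed, the two sides are equal if at most one term
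is nonzero, and otherwise the right side is at least $1$. Extend $\psi$
by zero to a function $\psi^\circ$ on $G$, and let $R$ be a right
transversal for $B$ in $G$. Then
\[
\sum_{x\in G}w(\psi^G(x))\le\sum_{y\in R}\sum_{x\in G}w(\psi^\circ(yxy^{-1}))
=|G:B|\sum_{b\in B}w(\psi(b)).
\]
Now divide by $|G|$.
\end{proof}

The next lemma is essentially known. It belongs to the theory of fully
ramified sections in \cite{Isaacs73}; compare also \cite{Wilde}. We give
a direct proof.

\begin{lem}\label{lem:prim}
Let $\chi$ be a primitive irreducible character of a finite solvable
group $G$. Then $|\chi(x)|^2$ is an integer for every $x\in G$.
\end{lem}

\begin{proof}
We use induction on $\chi(1)$. We may suppose that $\chi(1)>1$, and that
$G\le\GL(V)$ with $V$ affording $\chi$. Every normal subgroup of $G$ acts
homogeneously on $V$. In particular, every abelian normal subgroup lies
in the group $Z:=\ZB(G)$, which consists of scalars.

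Let $K/Z$ be a chief factor of $G$. Then $K/Z$ is abelian and
$\ZB(K)=Z$. Write $V=U\otimes W$, where $U$ is a faithful irreducible
$K$-module and $K$ acts trivially on $W$. By
\cite[Theorem~2.31]{Isaacs}, $(\dim U)^2=|K:Z|>1$. Since $K$ spans
$\End(U)$, a transversal for $Z$ in $K$ is a basis of $\End(U)$.

Each $x\in G$ normalizes $\End(U)\otimes1$. So we can write
$x=P_x\otimes Q_x$ with $\det P_x=1$, and this determines $P_x$ and $Q_x$
up to a root of unity of order dividing $\dim U$. All possible $P_x$ form
a finite group, and so do all possible $Q_x$. Modulo scalars, the latter
group is a quotient of $G$, so it is solvable. It is irreducible and
primitive on $W$, because an invariant subspace or a system of
imprimitivity in $W$ would give one in $V$. As $\dim W<\dim V$, induction
shows that $|\Tr(Q_x)|^2$ is an integer.

Since $P_x$ has finite order, $|\Tr(P_x)|^2$ is the trace of conjugation
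by $x$ on $\End(U)$. This map permutes the lines $\CC k$, for
$kZ\in K/Z$. It fixes $\CC k$ if and only if $kZ\in\CB_{K/Z}(x)$, and
then it acts on this line by the scalar $[k,x]\in Z$. The map
$kZ\mapsto[k,x]$ is a linear character of $\CB_{K/Z}(x)$. Hence
$|\Tr(P_x)|^2$ is $0$ or $|\CB_{K/Z}(x)|$. The lemma follows, since
$\chi(x)=\Tr(P_x)\Tr(Q_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Write $\chi=\psi^G$, where $\psi$ is a primitive irreducible character of
a subgroup $B$. By Lemma~\ref{lem:prim} and Kronecker's theorem, every
large value of $\psi$ satisfies $|\psi(b)|^2\ge2$. Therefore
$w(\psi(b))\le|\psi(b)|^2/2$ for all $b\in B$, and
$w(\psi)\le[\psi,\psi]/2=1/2$. Lemma~\ref{lem:induce} gives
$w(\chi)\le1/2$.

Let $n_0$, $n_1$ and $n_2$ be the numbers of elements of $G$ at which
$\chi$ is zero, a root of unity, and large. We have shown that
$n_1/2+n_2\le(n_0+n_1+n_2)/2$, that is, $n_2\le n_0$.
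\end{proof}

Lemma~\ref{lem:induce} also indicates where to look for small values of
$\theta(\chi)$. One should start from a character with $w(\psi)>1/2$, and
induce it so that its roots of unity are added in pairs while its large
values are left alone.

\begin{proof}[Proof of Theorem~\ref{thmE}]
The group $\PSL_2(11)$ has a subgroup isomorphic to $\mathrm{Alt}_5$. Its
preimage $B$ in $\Gamma:=\SL_2(11)$ is isomorphic to $\SL_2(5)$ and has
index $11$. Let $\psi\in\Irr(B)$ have degree $2$, and let $\Omega$ be the
set of cosets of $B$ in $\Gamma$. Let $C$ be the group of complex fifth
roots of unity, and set
\[
V:=C^\Omega,\qquad G:=V\rtimes\Gamma .
\]
The projection $\lambda\colon V\to C$ onto the coordinate $B\in\Omega$ is
a linear character with inertia group $VB$. Extend it to $VB$ trivially
on $B$. By the theorems of Gallagher and Clifford
\cite[(6.17), (6.11)]{Isaacs}, the character $\chi:=(\lambda\psi)^G$ is
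irreducible. Its degree is $22$. For $v\in V$ and $x\in\Gamma$,
\[
\chi(vx)=\sum_{\omega\in\Omega,\ \omega^x=\omega}v_\omega\,\psi(x_\omega),
\]
where each $x_\omega\in B$ is a $\Gamma$-conjugate of $x$. Let $\bar x$
be the image of $x$ in $\PSL_2(11)$. This group has order $660$, and it
has $264$ elements of order $5$ and $110$ elements of order $3$. Each of
its $11$ point stabilizers has $24$ elements of order $5$ and $20$ of
order $3$. Since the subgroups of order $5$ are conjugate, as are those
of order $3$, an element of order $5$ fixes exactly one point and an
element of order $3$ fixes exactly two.

If $\bar x$ has order $5$, then $\chi(vx)$ is a root of unity times
$(1\pm\sqrt5)/2$, which is large.

If $\bar x$ has order $3$, then both values $\psi(x_\omega)$ equal $-1$
or both equal $1$, according as $x$ has order $3$ or $6$. So
$\pm\chi(vx)$ is a sum of two fifth roots of unity. It is large by
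Lemma~\ref{lem:two}.

If $\bar x=1$, then $\chi(vx)=\pm2\sum_\omega v_\omega$. The sum is
congruent to $11$ modulo the prime of $\QQ_5$ above $5$, so it is
nonzero. Thus $\chi(vx)$ is a nonzero multiple of $2$, and is large.

In all other cases $\chi(vx)=0$. Indeed, either $\bar x$ has order $6$ or
$11$ and fixes no point, or $\bar x$ has order $2$ and $\psi$ vanishes at
each $x_\omega$. We conclude that
\[
\theta(\chi)=1-\frac{264+110+1}{660}=\frac{19}{44}.\qedhere
\]
\end{proof}

\end{document}
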